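\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bS{{\mathbb S}}
\newcommand\E{{\mathbb E}}
\newcommand\CI{{\mathcal I}}
\newcommand\CP{{\mathcal P}}
\newcommand\by{{\mathbf y}}
\newcommand\bY{{\mathbf Y}}
\newcommand\bZ{{\mathbf Z}}
\newcommand\wt[1]{{\widetilde{#1}}}
\newcommand\wh[1]{{\widehat{#1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Quasi-Banach estimates for triangle averages]{Sharp quasi-Banach estimates for the triangle averaging operator and its lacunary maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^p\times L^q\to L^r$ estimates, $\frac1r=\frac1p+\frac1q$, for the bilinear average over unit equilateral triangles in $\R^d$. Palsson and Sovine conjectured that they hold for all $p,q\ge1$. We show that this is false in every dimension $d\ge3$, and for $d\ge4$ we find the true range up to its boundary. On the diagonal the critical exponent is $\frac{d+2}{d+1}$. In the plane we prove the estimates for all $p,q>1$. For $d=3$ we enlarge the known range, but a gap remains. As a consequence we also obtain the sharp range, up to the boundary, for the lacunary triangle maximal function when $d\ge4$. The main argument combines slicing of spheres with entropy inequalities.
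\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $d\ge2$ and let $\mu$ be a compactly supported probability measure on $\R^d\times\R^d$. The bilinear averages associated with $\mu$ are
\[ T_t(f,g)(x)=\int f(x-ta)g(x-tb)\,d\mu(a,b),\quad t>0, \]
and we write $T=T_1$. We are interested in the estimate
\begin{equation}\label{pqr}
\|T(f,g)\|_{L^r(\R^d)}\lesssim\|f\|_{L^p(\R^d)}\|g\|_{L^q(\R^d)},
\end{equation}
where, here and in the rest of the paper,
\begin{equation}\label{holder}
1\le p,q\le\infty,\qquad \frac1r=\frac1p+\frac1q .
\end{equation}
For $r\ge1$ it follows from the inequalities of Minkowski and H\"older. For $r<1$ it depends on the geometry of $\mu$. When $\mu$ is the surface measure on $\bS^{2d-1}$, Jeong and Lee \cite{JL} found the optimal range for the maximal function $\sup_t|T_t|$ by slicing $\bS^{2d-1}$ into spheres of lower dimension, and \eqref{pqr} holds for all $p,q\ge1$ (see \cite{IPS}). We treat a measure of codimension three, for which the answer turns out to be different.

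\medskip
\noindent\emph{The triangle averaging operator.}
From now on $\mu$ is the $O(d)$-invariant probability measure on the $(2d-3)$-dimensional manifold
\[ \CI=\{(a,b)\in\R^d\times\R^d:|a|=|b|=|a-b|=1\}. \]
Thus $T(f,g)(x)$ is an average over the unit equilateral triangles with a vertex at $x$. The planar operator was introduced by Greenleaf and Iosevich \cite{GI} in their work on three-point configurations in fractal sets. Its $L^p$-improving bounds with $r\ge1$ were found by Greenleaf, Iosevich, Krause and Liu \cite{GIKL}.

Palsson and Sovine \cite{PS} considered $d\ge3$. They proved \eqref{pqr} for some $r<1$ in high dimensions and conjectured that it holds for all $p,q\ge1$ (\cite[Remark 1]{PS}). They also asked whether slicing could be made to work for $T$. Cook, Lyall and Magyar \cite{CLM} obtained further estimates from a pointwise bound by spherical averages. Later, Iosevich, Palsson and Sovine \cite{IPS} proved \eqref{pqr} for $d\ge2$ and $(\frac1p,\frac1q)$ in the quadrilateral with vertices $(0,0)$, $(1,0)$, $(\frac d{d+1},\frac d{d+1})$, $(0,1)$. They deduced this from $L^p\times L^q\to L^1$ bounds, which cannot be improved. The recent estimates of Iosevich, Palsson and Pham \cite{IPP} enlarge the $L^p$-improving range, but under \eqref{holder} their region is still this quadrilateral. To our knowledge no exponents satisfying \eqref{holder} had been ruled out. The description of the sharp range is stated as an open problem by Borges and Foster \cite{BF}.

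To state our result we set $\mathbf O=(0,0)$ and
\[ \mathbf A=(1,0),\quad \mathbf B=\big(1,\tfrac12\big),\quad \mathbf C=\big(\tfrac{4d-5}{4d-4},\tfrac34\big),\quad \mathbf D=\big(\tfrac{d+1}{d+2},\tfrac{d+1}{d+2}\big),\quad \mathbf E=\big(\tfrac67,\tfrac57\big). \]
A prime on these points denotes reflection in the diagonal. Let
\[
\CP(d)=\begin{cases}
[0,1]^2,& d=2,\\
\operatorname{conv}\{\mathbf O,\mathbf A,\mathbf B,\mathbf E,\mathbf E',\mathbf B',\mathbf A'\},& d=3,\\
\operatorname{conv}\{\mathbf O,\mathbf A,\mathbf B,\mathbf C,\mathbf D,\mathbf C',\mathbf B',\mathbf A'\},& d\ge4.
\end{cases}
\]

\begin{figure}
\begin{tikzpicture}[scale=5]
\path[fill=gray!30] (0,0)--(1,0)--(1,0.5)--(0.9375,0.75)--(0.857,0.857)--(0.75,0.9375)--(0.5,1)--(0,1)--cycle;
\draw (0,0) rectangle (1,1);
\draw (1,0.5)--(0.9375,0.75)--(0.857,0.857)--(0.75,0.9375)--(0.5,1);
\draw[dashed] (1,0)--(0.833,0.833)--(0,1);
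\foreach \x/\y in {1/0.5,0.9375/0.75,0.857/0.857,0.75/0.9375,0.5/1} \fill (\x,\y) circle (0.008);
\node[below left] at (0,0) {$\mathbf O$};
\node[below] at (1,0) {$\mathbf A$};
\node[left] at (0,1) {$\mathbf A'$};
\node[right] at (1,0.5) {$\mathbf B$};
\node[above] at (0.5,1) {$\mathbf B'$};
\node at (0.962,0.8) {\small$\mathbf C$};
\node at (0.82,0.958) {\small$\mathbf C'$};
\node at (0.9,0.895) {\small$\mathbf D$};
\draw[->] (1,0)--(1.15,0) node[right] {$\frac1p$};
\draw[->] (0,1)--(0,1.12) node[left] {$\frac1q$};
\end{tikzpicture}
\caption{The region $\CP(d)$ for $d=5$. The dashed lines bound the range obtained in \cite{IPS}.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $p,q,r$ satisfy \eqref{holder}.
\begin{itemize}
\item[$(\mathbf a)$] If $(\frac1p,\frac1q)$ is in the interior of $\CP(d)$, then \eqref{pqr} holds.
\item[$(\mathbf b)$] If \eqref{pqr} holds, then
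\begin{align}
\max\Big\{\frac{d-1}p+\frac1q,\ \frac1p+\frac{d-1}q\Big\}&\le d-\frac12 &&\text{when } d\ge3,\label{nec1}\\
\max\Big\{\frac{d-1}p+\frac3q,\ \frac3p+\frac{d-1}q\Big\}&\le d+1 &&\text{when } d\ge4.\label{nec2}
\end{align}
\end{itemize}
\end{theorem}

For $d\ge4$ the conditions \eqref{nec1} and \eqref{nec2} cut out exactly $\CP(d)$ from the unit square (see Figure \ref{fig}). Indeed, they give the sides $\mathbf{BC}$ and $\mathbf{CD}$ and their reflections. Hence Theorem \ref{thm:main} determines the range of \eqref{pqr}, up to the boundary, in every dimension $d\neq3$. It also disproves the conjecture of \cite{PS} for every $d\ge3$.

When $d=3$ we do not obtain the full range. For instance, for $p=q$ the estimate holds if $\frac1p<\frac{11}{14}$ and fails if $\frac1p>\frac56$, whereas \cite{IPS} gives $\frac1p\le\frac34$. We make no claim on the boundary of $\CP(d)$ in any dimension.

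Let us describe the proof of $(\mathbf a)$. If $T(\chi_F,\chi_G)$ is large on a set of measure about one, then many unit segments join $F$ to $G$. Moreover these segments cannot concentrate, since the third vertices fill a large set. An estimate into $L^1$ does not see this second fact. To exploit it we count stars, that is, points of $G$ joined to several points of $F$. The possible centers of a star with given leaves form a sphere. By a classical slicing formula, the measure on a sphere has bounded density once two coordinates are dropped. In \cite{JL} this produces the Hardy--Littlewood maximal function. Here it shows that what is lost when the stars centered in $G$ are flat is regained from the stars centered in $F$. The planar case needs a separate, Fourier analytic, argument.

Counting stars is in the spirit of Christ's method of refinements \cite{Ch}. We carry it out with entropy, as in \cite{CLL} for Brascamp--Lieb type inequalities and in \cite{Sz} for subgraph counts. We also use a two-ends reduction of the kind due to Wolff \cite{Wo} (see also \cite{TW}).

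\medskip
\noindent\emph{The lacunary triangle maximal function.}
We next consider
\[ T_{\rm lac}(f,g)=\sup_{k\in\Z}|T_{2^{-k}}(f,g)|. \]
Borges and Foster \cite{BF} showed that, for $d\ge7$, it is bounded in the interior of the range of \eqref{pqr}, and in particular inside the quadrilateral of \cite{IPS}. See \cite{BFO,CDY,IPP} for later work on maximal triangle averages. Theorem \ref{thm:main} leads to the following.

\begin{theorem}\label{thm:lac}
Let $d\ge3$ and let $p,q,r$ satisfy \eqref{holder}. If $(\frac1p,\frac1q)$ is in the interior of $\CP(d)$, then $T_{\rm lac}$ is bounded from $L^p(\R^d)\times L^q(\R^d)$ to $L^r(\R^d)$. If $d\ge4$ and $(\frac1p,\frac1q)\notin\CP(d)$, it is unbounded.
\end{theorem}

In Section \ref{sec:main} we prove the necessary conditions and reduce Theorem \ref{thm:main} to an inequality for sets, Proposition \ref{prop:local}. Section \ref{sec:lac} contains the proof of Theorem \ref{thm:lac}. The slicing and entropy lemmas are collected in Section \ref{sec:tools}, and Proposition \ref{prop:local} is proved in Section \ref{sec:prop}.

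We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and the exponents. Further dependence is shown by a subscript. We denote by $\sigma$ the normalized measure on $\bS^{d-1}$, by $S(x)$ the unit sphere centered at $x$, and by $\aff$ the affine hull. Balls are closed. We also put $Q=[0,1]^d$ and $Q^*=[-1,2]^d$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The sufficiency part rests on the next proposition, whose proof is postponed to Section \ref{sec:prop}.

\begin{prop}\label{prop:local}
Let $d\ge2$, $(\alpha,\beta)\in\CP(d)$ and $0<\tau\le1$. Let $F,G\subset\R^d$ be Borel sets such that
\[ X=\{x\in Q:T(\chi_F,\chi_G)(x)\ge\tau\} \]
has measure at least $\frac12$. Then, for every $\epsilon>0$,
\begin{equation}\label{local}
\tau^{1+\epsilon}\lesssim_\epsilon|F|^\alpha|G|^\beta .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with $(\mathbf b)$. Since $T(f,g)=T(g,f)$, it is enough to bound the first entry of each maximum. Let $\delta>0$ be small.

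For \eqref{nec1} we write $y=(\bar y,y_d)$ and take
\[ F=\{y:|\bar y|\le\delta^2,\ |y_d|\le\delta\},\qquad G=\{z:\big||z|^2-1\big|\le10\delta^2,\ |z_d|\le\delta\}. \]
Then $|F|\sim\delta^{2d-1}$ and $|G|\sim\delta^3$. If $y\in F$, $z\in S(y)$ and $|z_d|\le\delta$, then $z\in G$, because $|z|^2-1=2z\cdot y-|y|^2$.

Suppose that $||x|-1|\le\delta/100$ and $\frac14\le x_d\le\frac12$. By continuity $S(x)$ contains a point $se_d$ with $|s|\le\delta/2$. Hence $\sigma(\{a:x-a\in F\})\gtrsim\delta^{2d-2}$. Given $y=x-a\in F$, the point $z=x-b$ is uniformly distributed on $S(x)\cap S(y)$. So
\[ z_d=\tfrac12(x_d+y_d)+\tfrac{\sqrt3}2\sqrt{1-(x_d-y_d)^2}\;\zeta_1 \]
with $\zeta$ uniform on $\bS^{d-2}$. The first term lies in $[0,0.3]$ and the coefficient of $\zeta_1$ lies in $[0.7,1]$. As $d\ge3$, we have $|z_d|\le\delta$ with probability $\gtrsim\delta$. Thus $T(\chi_F,\chi_G)\gtrsim\delta^{2d-1}$ on a set of measure $\sim\delta$, and \eqref{pqr} implies
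\[ \delta^{2d-1+\frac1p+\frac1q}\lesssim\delta^{\frac{2d-1}p+\frac3q}. \]
Letting $\delta\to0$ gives \eqref{nec1}.

For \eqref{nec2} we use Lenz's configuration from the unit distance problem (see \cite{Sw}). Write $\R^d=\R^2\times\R^{d-2}$ and set
\[ F_0=2^{-1/2}\bS^1\times\{0\},\qquad G_0=\{0\}\times2^{-1/2}\bS^{d-3}. \]
Every point of $F_0$ is at distance one from every point of $G_0$. Let $F$ and $G$ be their $\delta$-neighborhoods, so that $|F|\sim\delta^{d-1}$ and $|G|\sim\delta^3$.

Let $x=(x',x'')$ with $|x'|$ and $|x''|$ within $\frac1{100}$ of $\frac12$. A point $w\in F_0\cup G_0$ lies on $S(x)$ if and only if $2x\cdot w=|x|^2-\frac12$. Hence $S(x)$ meets $F_0$, and it meets $G_0$ in a $(d-4)$-dimensional sphere of radius $\sim1$. It follows that $\chi_F(x-a)\chi_G(x-b)=1$ on $\gtrsim\delta^{4-d}$ disjoint $\delta$-balls of $\CI$, each of measure $\sim\delta^{2d-3}$. So $T(\chi_F,\chi_G)\gtrsim\delta^{d+1}$ on a fixed open set, and \eqref{pqr} gives $\delta^{d+1}\lesssim\delta^{\frac{d-1}p+\frac3q}$. This proves \eqref{nec2}.

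We turn to $(\mathbf a)$. For small $\epsilon$ the point $(1+\epsilon)(\frac1p,\frac1q)$ is in $\CP(d)$. Thus, under the hypothesis of Proposition \ref{prop:local},
\begin{equation}\label{local2}
\tau\lesssim|F|^{1/p}|G|^{1/q}.
\end{equation}
We remove the assumption $|X|\ge\frac12$ by random translations, as in Stein \cite{St}. Suppose only that $|X|>0$, and choose $h_1,\dots,h_n$ independently and uniformly in $[-1,1]^d$. Each point of $Q$ belongs to $\bigcup_i(X+h_i)$ with probability $1-(1-2^{-d}|X|)^n$. So there are $n\sim|X|^{-1}$ translates of $X$ which cover half of $Q$. The operator $T$ is positive and commutes with simultaneous translations. Hence \eqref{local2} applies to $\bigcup_i(F\cap Q^*+h_i)$ and $\bigcup_i(G\cap Q^*+h_i)$, and it gives
\[ \tau^r|X|\lesssim|F\cap Q^*|^{r/p}|G\cap Q^*|^{r/q}. \]
As in \cite{GK}, we sum over the integer translates of $Q$ and use H\"older's inequality to get
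\[ \tau\,|\{T(\chi_F,\chi_G)\ge\tau\}|^{1/r}\lesssim|F|^{1/p}|G|^{1/q}. \]
Thus $T$ is of restricted weak type at every interior point of $\CP(d)$. By the multilinear Marcinkiewicz theorem (\cite{GK}, \cite[Section 7.2]{Gr}), restricted weak type at three non-collinear points $(\frac1p,\frac1q)$, with $r$ given by \eqref{holder}, implies strong type inside the triangle they span. This proves $(\mathbf a)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lac}}\label{sec:lac}

Since $|T(f,g)|\le T_{\rm lac}(f,g)$, only the positive part needs proof. Fix $(\frac1p,\frac1q)$ in the interior of $\CP(d)$, $d\ge3$. Let $P_k$ be the Littlewood--Paley projection to $|\xi|\sim2^k$, let $P_{\le k}=\sum_{m\le k}P_m$, and let $\wt P_k$ be a similar projection with $\wt P_kP_k=P_k$.

\begin{lemma}\label{lem:decay}
There is $c>0$ such that, for $i,j\ge1$,
\[ \|T(\wt P_if,\wt P_jg)\|_r\lesssim2^{-c(i+j)}\|f\|_p\|g\|_q . \]
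\end{lemma}

\begin{proof}
We may assume $i\ge j$. Let $\sigma_b$ be the normalized measure on the $(d-2)$-dimensional sphere $S(0)\cap S(b)$. Slicing $\CI$ along $b$, we have
\[ T(f,g)(x)=\int g(x-b)\,f*\sigma_b(x)\,d\sigma(b). \]
Since $|\wh{\sigma_b}(\xi)|^2\lesssim|\xi\wedge b|^{2-d}$, we get $\int|\wh{\sigma_b}(\xi)|^2d\sigma(b)\lesssim|\xi|^{2-d}$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[ \|T(\wt P_if,\wt P_jg)\|_2\lesssim2^{-i(d-2)/2}\|f\|_2\|g\|_\infty . \]
The point $(\frac1p,\frac1q)$ lies on an open segment from $(\frac12,0)$ to another interior point of $\CP(d)$. There Theorem \ref{thm:main} gives a bound uniform in $i,j$. Bilinear complex interpolation, which is valid for $0<r\le\infty$ (\cite[Section 7.2]{Gr}), finishes the proof.
\end{proof}

We now use a bootstrap argument of the type introduced in \cite{NSW}; see \cite{CLS} for a multilinear version. Let $T^N(f,g)=\sup_{|k|\le N}|T_{2^{-k}}(f,g)|$, and let $K$ be its norm from $L^p\times L^q$ to $L^r$. It is finite by Theorem \ref{thm:main}. We have to bound $K$ independently of $N$, and it suffices to consider Schwartz functions with $\|f\|_p=\|g\|_q=1$.

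Let $M$ be the Hardy--Littlewood maximal operator. For $|a|=1$ we have $|P_{\le k}f(x-2^{-k}a)|\lesssim Mf(x)$. Hence
\[ |T_{2^{-k}}(f,g)|\lesssim Mf\cdot M_{\rm lac}g+M_{\rm lac}f\cdot Mg+Mf\cdot Mg+\sum_{i,j\ge1}|T_{2^{-k}}(P_{k+i}f,P_{k+j}g)|. \]
Here $M_{\rm lac}f(x)=\sup_k\int|f(x-2^{-k}a)|d\sigma(a)$, which is bounded on $L^s$ for $s>1$ (\cite{Ca}). So the first three terms are $O(1)$ in $L^r$.

Fix $i,j\ge1$ and $0<\epsilon<1$, and put $\mathfrak Sf=(\sum_m|P_mf|^2)^{1/2}$. Let $f_k$ be the restriction of $P_{k+i}f$ to the set where $|P_{k+i}f|>\epsilon\,\mathfrak Sf$. Define $g_k$ from $P_{k+j}g$ in the same way. At each point at most $\epsilon^{-2}$ of the $f_k$ are nonzero. Thus the Littlewood--Paley inequality gives $\sum_k\|f_k\|_p^p\lesssim\epsilon^{-2}$. We also have
\[ |P_{k+i}f-\wt P_{k+i}f_k|\lesssim\epsilon\,M\mathfrak Sf,\qquad|\wt P_{k+i}f_k|\lesssim M\mathfrak Sf, \]
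and the analogous bounds hold for $g$. Therefore
\begin{multline*}
\sup_{|k|\le N}|T_{2^{-k}}(P_{k+i}f,P_{k+j}g)|\\
\lesssim\epsilon\,T^N(M\mathfrak Sf,M\mathfrak Sg)+\Big(\sum_k|T_{2^{-k}}(\wt P_{k+i}f_k,\wt P_{k+j}g_k)|^r\Big)^{1/r}.
\end{multline*}
By Lemma \ref{lem:decay}, scaling and H\"older's inequality in $k$, the right side has $L^r$ quasi-norm $\lesssim\epsilon K+2^{-c(i+j)}\epsilon^{-2/r}$. We take $\epsilon=\epsilon_02^{-cr(i+j)/4}$ and sum the $\min\{r,1\}$-th powers over $i,j$. This yields $K\le C\epsilon_0K+C\epsilon_0^{-2/r}$ with $C$ independent of $N$. Choosing $\epsilon_0$ small proves the theorem. \qed

\section{Slicing and entropy of unit segments}\label{sec:tools}

In this section we prepare the proof of Proposition \ref{prop:local}. For affinely independent points $\by=(y_0,\dots,y_j)$, $j\ge1$, let
\[ V(\by)=|(y_1-y_0)\wedge\dots\wedge(y_j-y_0)| \]
and let $R(\by)$ be their circumradius. If $j\le d-1$ and $R(\by)<1$, then $S(\by):=\bigcap_iS(y_i)$ is a sphere of radius
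\[ R'(\by)=\sqrt{1-R(\by)^2}. \]
It is centered at the circumcenter and lies in a $(d-j)$-plane orthogonal to $\aff\by$. We shall use the elementary identities
\begin{equation}\label{geom}
V(y_0,y_1,y_2)=\frac{|y_0-y_1||y_0-y_2||y_1-y_2|}{2R(y_0,y_1,y_2)},\qquad V(\by,z)=R'(\by)V(\by)\ \text{ for } z\in S(\by).
\end{equation}

\begin{lemma}\label{lem:slice}
Let $1\le j\le d-1$. Let $\nu_\by$ be the uniform measure on $S(\by)$ of total mass
\begin{equation}\label{mass}
c_{d,j}\,R'(\by)^{d-j-2}\,V(\by)^{-1},
\end{equation}
and let $\nu_\by=0$ if $R(\by)\ge1$. For a suitable $c_{d,j}>0$ we have
\begin{equation}\label{disint}
dz\prod_{i=0}^jd\sigma(y_i-z)=d\nu_\by(z)\,dy_0\cdots dy_j .
\end{equation}
Moreover, if $n\le d-j-2$ and $w_1,\dots,w_n$ are orthonormal vectors orthogonal to $\aff\by$, then for $\Phi\ge0$
\begin{equation}\label{slice}
\int\Phi(z\cdot w_1,\dots,z\cdot w_n)\,d\nu_\by(z)\lesssim V(\by)^{-1}\int_{\R^n}\Phi(s)\,ds .
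\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, the left side of \eqref{disint} is $\prod_i\delta(|z-y_i|^2-1)\,dz\,d\by$. We may restrict to the set where the vectors $y_i-z$ are linearly independent, since its complement is null for both sides. On this set the coarea formula applies in $z$.

Write $z=o+z'+z''$, where $o$ is the circumcenter of $\by$, $z'$ is parallel to $\aff\by$ and $z''$ is orthogonal to it. Then $|z-y_i|^2-|z-y_0|^2=-2z'\cdot(y_i-y_0)$. Integration in $z'$ leaves the measure
\[ (2^jV(\by))^{-1}\delta(|z''|^2-R'(\by)^2)\,dz''\quad\text{on }\R^{d-j}, \]
which proves \eqref{disint}.

Next split $z''=(s,s')\in\R^n\times\R^{d-j-n}$ and integrate in $s'$, as in \cite[Lemma 2.1]{JL}. The image of $\nu_\by$ in the variable $s$ has density
\[ c\,V(\by)^{-1}\big(R'(\by)^2-|s|^2\big)^{\frac{d-j-n-2}2}\quad\text{on }|s|<R'(\by). \]
The exponent is nonnegative and $R'\le1$, so \eqref{slice} follows.
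\end{proof}

Now let $F,G,X,\tau$ be as in Proposition \ref{prop:local}. We may assume $F,G\subset Q^*$, since intersecting with $Q^*$ does not change $X$. On the set of unit segments $\Sigma=\{(y,z):|y-z|=1\}$ we use the symmetric measure $d\omega=dz\,d\sigma(y-z)$.

\begin{lemma}\label{lem:edge}
There is a probability measure $\pi_0$ on $\Sigma$ such that
\begin{equation}\label{pi0}
\pi_0\le2\tau^{-1}\chi_{F\times G}\,\omega\qquad\text{and}\qquad\pi_0(B_1\times B_2)\lesssim\rho_1\rho_2
\end{equation}
for all balls $B_1,B_2$ of radii $\rho_1,\rho_2$.
\end{lemma}

\begin{proof}
Choose $x$ uniformly in $X$. Then choose $(a,b)$ according to $\mu$, conditioned on $(x-a,x-b)\in F\times G$. Let $\pi_0$ be the law of $(x-a,x-b)$. The image of $dx\,d\mu$ under this map is $\omega$, which gives the first bound.

For the second bound we may assume that the radii are small, because $Q^*$ is bounded. We may also assume that $B_1\times B_2$ contains a point $(y,z)\in\Sigma$. If $(x-a,x-b)\in B_1\times B_2$, then $x$ is within $2\rho_1$ of $S(y)$ and within $2\rho_2$ of $S(z)$. These spheres meet at an angle of $60^\circ$, so such $x$ form a set of measure $\lesssim\rho_1\rho_2$.
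\end{proof}

For the rest of this section $d\ge3$ and $0<\eta<\frac14$. To a probability measure $\pi$ on $\Sigma$ we attach the following random points. The pair $(Y_0,Z_0)$ has law $\pi$. Given this pair, $Y_1,Y_2,\dots,Z_1,Z_2,\dots$ are independent. Each $Y_i$ is drawn from the conditional law of $Y_0$ given $Z_0$, and each $Z_i$ from the conditional law of $Z_0$ given $Y_0$. Thus all the pairs $(Y_i,Z_0)$ and $(Y_0,Z_i)$ have law $\pi$, and $Y_0,Y_1,\dots$ are independent and identically distributed given $Z_0$. We write $\bY_j=(Y_0,\dots,Y_j)$ and $\bZ_j=(Z_0,\dots,Z_j)$.

For $0<\rho_1,\rho_2\le1$, we say that a compact set $A\subset\Sigma$ has \emph{type} $(\rho_1,\rho_2)$ if all the sections $\{y:(y,z)\in A\}$ have diameter at most $\rho_1$ and all the sections $\{z:(y,z)\in A\}$ have diameter at most $\rho_2$.

\begin{lemma}\label{lem:ends}
There is a set $A$ of some type $(\rho_1,\rho_2)$, with $\rho_1\rho_2\gtrsim\tau^2$, such that $\pi=\pi_0(\,\cdot\,|A)$ satisfies $\pi\lesssim\tau^{-2\eta}\pi_0$ and
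\begin{equation}\label{ends}
\E\log\frac{\rho_1}{|Y_0-Y_1|}\lesssim_\eta1,\qquad\E\log\frac{\rho_2}{|Z_0-Z_1|}\lesssim_\eta1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the supremum of $\pi_0(A)(\rho_1\rho_2)^{-\eta}$ over all types and all sets of that type. Products of cubes of diameter one show that $m\gtrsim1$. By \eqref{pi0},
\[ \pi_0(A)\lesssim\tau^{-1}\min\{\rho_1,\rho_2\}^{d-1}\le\tau^{-1}\rho_1\rho_2, \]
so $m$ is finite. Choose $A,\rho_1,\rho_2$ with $\pi_0(A)\ge\frac m2(\rho_1\rho_2)^\eta$. Comparing the two bounds gives $\rho_1\rho_2\gtrsim\tau^2$, and hence $\pi_0(A)\gtrsim\tau^{2\eta}$.

We can realize $Y_1$ as $\Psi(Z_0,U)$ with $\Psi$ measurable and $U$ independent of $(Y_0,Z_0)$. Fix $U$ and $0<s\le1$. Every compact subset of
\[ \{(y,z)\in A:|y-\Psi(z,U)|\le s\rho_1/2\} \]
has type $(s\rho_1,\rho_2)$. So this set has $\pi_0$-measure at most $m(s\rho_1\rho_2)^\eta\le2s^\eta\pi_0(A)$. Averaging in $U$, we see that $|Y_0-Y_1|\le s\rho_1/2$ with probability at most $2s^\eta$. This gives the first bound in \eqref{ends}, and the second is proved in the same way.
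\end{proof}

We fix this $\pi$ and put
\[ \ell_1=\log\frac1{\rho_1},\qquad\ell_2=\log\frac1{\rho_2},\qquad\ell=\ell_1+\ell_2,\qquad L=\log\frac2\tau . \]
Then $0\le\ell_1,\ell_2\lesssim L$. For real numbers we write
\[ s\preceq t\quad\text{if}\quad s\le t+C\eta L+C_\eta, \]
where $C$ depends only on $d$, and $C_\eta$ only on $d$ and $\eta$. The setting is symmetric in the two endpoints of a segment. Hence each inequality below has a \emph{mirror image}, in which their roles are exchanged.

Let $H$ be a proper affine subspace determined by $Z_0,Y_0,\dots,Y_{i-1}$. A slab of width $s$ has $\sigma$-measure $O(s)$ because $d\ge3$, and $\pi\lesssim\tau^{-2}\omega$. So $\dist(Y_i,H)\le s$ with probability $\lesssim\tau^{-2}s$, and it follows that $\E|\log\dist(Y_i,H)|\lesssim L$. For $1\le j\le d-1$, both $V(\bY_j)$ and $V(\bY_j,Z_0)$ are products of such distances. Using \eqref{geom} and $\frac12|Y_0-Y_1|\le R(\bY_j)\le1$, we obtain
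\begin{equation}\label{logs}
\E|\log V(\bY_j)|+\E|\log R(\bY_j)|+\E|\log R'(\bY_j)|\lesssim L .
\end{equation}
In particular, $\eta$ times any of these expectations is absorbed by $\preceq$.

If a random variable $W$ has density $\phi$ with respect to a measure $\lambda$, its entropy is $h(W)=-\E\log\phi(W)$. The conditional entropy $h(W|W')$ is defined in the same way from the conditional density, and here $\lambda$ may depend on $W'$. Jensen's inequality gives
\begin{equation}\label{gibbs}
h(W|W')\le\E\log\int\psi\,d\lambda-\E\log\psi(W).
\end{equation}
The function $\psi\ge0$ may depend on $W'$, and also on any variables which are conditionally independent of $W$ given $W'$. We use Lebesgue measure for $h(Y_i)$ and $h(Y_i|\bY_{i-1})$, the measure $\omega$ for $h(Y_0,Z_0)$, and $\nu_{\bY_j}$ for $h(Z_0|\bY_j)$. We set
\[ u=-h(Y_0),\qquad v=-h(Z_0),\qquad\gamma=h(Y_0,Z_0)+u+v . \]
These numbers are finite, since the densities are bounded and compactly supported.

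\begin{lemma}\label{lem:star}
Let $1\le j\le d-1$ and $I_i=h(Y_i)-h(Y_i|\bY_{i-1})$. Then
\begin{equation}\label{star}
(j+1)\gamma-v=h(Z_0|\bY_j)-\sum_{i=1}^jI_i,\qquad\text{and}\qquad I_i\succeq\ell\quad\text{for }1\le i\le j .
\end{equation}
If $j\le d-2$, we also have
\begin{equation}\label{trivial}
h(Z_0|\bY_j)\preceq\E\log\frac1{V(\bY_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Taking $\psi=1$ in \eqref{gibbs} bounds $h(Z_0|\bY_j)$ by the expected logarithm of \eqref{mass}. This is finite by \eqref{logs}, and it gives \eqref{trivial}.

We compute the entropy of $(Z_0,\bY_j)$ with respect to the measure \eqref{disint} in two ways. By conditional independence, the left side of \eqref{disint} gives $-v+(j+1)(\gamma-u)$. The right side gives
\[ -u+\sum_{i=1}^jh(Y_i|\bY_{i-1})+h(Z_0|\bY_j). \]
Each term here is bounded above and the sum is finite, so each term is finite. Equating the two expressions proves the identity in \eqref{star}.

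Let $\phi$ be the density of $Y_0$. Let $N(y)$ be the set of $y'$ such that $(y,z),(y',z)\in A$ for some $z$. Then $Y_i\in N(Y_0)$. If $(y',z')\in A$ and $y'\in N(Y_0)$, then $|y'-Y_0|\le\rho_1$ and $|z'-Z_0|\le2\rho_2$, because $A$ has type $(\rho_1,\rho_2)$. So the second bound in \eqref{pi0} yields
\[ \int_{N(Y_0)}\phi\lesssim\tau^{-2\eta}\rho_1\rho_2 . \]
Now \eqref{gibbs} with $\psi=\phi\chi_{N(Y_0)}$ gives $h(Y_i|\bY_{i-1})\preceq h(Y_i)-\ell$.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:prop}

The set of $(\alpha,\beta)$ for which \eqref{local} holds is convex and symmetric. Since $F,G\subset Q^*$, it is also stable under decreasing $\alpha$ or $\beta$. So it suffices to treat $\mathbf B,\mathbf C,\mathbf D$ when $d\ge4$, the points $\mathbf B,\mathbf E$ when $d=3$, and $(1,1)$ when $d=2$.

For $d\ge3$ it is enough to show
\begin{equation}\label{goal}
\gamma\preceq(1-\alpha)u+(1-\beta)v .
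\end{equation}
Indeed, $\pi\lesssim\tau^{-1-2\eta}\omega$, and $Y_0\in F$, $Z_0\in G$. Hence \eqref{goal} implies
\[ \log\tau\preceq h(Y_0,Z_0)=\gamma-u-v\preceq-\alpha u-\beta v\le\alpha\log|F|+\beta\log|G|, \]
which gives \eqref{local} for small $\eta$. We note that \eqref{geom} and \eqref{ends} imply
\begin{equation}\label{area}
\E\log\frac1{V(\bY_2)}\preceq3\ell_1+\E\log R(\bY_2)\le3\ell_1 .
\end{equation}

\subsection*{The point $\mathbf B$, $d\ge3$}
By Lemma \ref{lem:star} with $j=1$ and \eqref{ends}, we have $2\gamma-v\preceq\ell_1-\ell\le0$. This is \eqref{goal}.

\subsection*{The point $\mathbf D$, $d\ge4$}
Let $H_i=\aff(Y_1,\dots,Y_i)$ and set
\[ J=\sum_{i=3}^{d-2}\E\log\frac1{\dist(Y_0,H_i)}, \]
so that $J=0$ if $d=4$. This number measures the flatness of the star centered at $Z_0$. Since the $Y_i$ are exchangeable, $\E\log V(\bY_{d-2})=\E\log V(\bY_2)-J$. Hence Lemma \ref{lem:star} with $j=d-2$ and \eqref{area} give
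\begin{equation}\label{D1}
(d-1)\gamma-v\preceq3\ell_1+J-(d-2)\ell .
\end{equation}

We recover $J$ by slicing the sphere $S(\bZ_2)$. The vectors orthogonal to $\aff\bZ_2$ form a space of dimension $d-2$. In this space we choose unit vectors $w_{d-2},\dots,w_3$ successively, with $w_i$ orthogonal to $H_i$ and to $w_{i+1},\dots,w_{d-2}$. This is possible because $w_i$ is subject to only $(i-1)+(d-2-i)=d-3$ linear conditions. Put
\[ \psi(y)=\prod_{i=3}^{d-2}\dist(y,H_i)^{\eta-1}\le\prod_{i=3}^{d-2}|(y-Y_1)\cdot w_i|^{\eta-1}. \]
On $S(\bZ_2)$ we have $|y-Y_1|\le2$. So \eqref{slice} with $j=2$ and $n=d-4$ shows that
\[ \int\psi\,d\nu_{\bZ_2}\lesssim_\eta V(\bZ_2)^{-1}. \]
Given $\bZ_2$, the points $Y_1,Y_2,\dots$ are independent of $Y_0$. Thus \eqref{gibbs} applies, and with the mirror image of \eqref{area} it gives $h(Y_0|\bZ_2)\preceq3\ell_2-J$. By the mirror image of \eqref{star},
\begin{equation}\label{D2}
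3\gamma-u\preceq3\ell_2-J-2\ell .
\end{equation}
Adding \eqref{D1} and \eqref{D2}, we get $(d+2)\gamma-u-v\preceq(3-d)\ell\le0$, as required.

\subsection*{The point $\mathbf C$, $d\ge5$}
Let $\Gamma$ be the circle through $Y_0,Y_1,Y_2$. We claim that
\begin{equation}\label{tetra}
V(\bY_3)\ge\tfrac14|Y_0-Y_1||Y_0-Y_2||Y_1-Y_2|\dist(Y_3,\Gamma).
\end{equation}
In the three-dimensional space $\aff\bY_3$, take a plane containing $Y_3$ and the axis of $\Gamma$. It meets $\Gamma$ in antipodal points $y_+,y_-$. The triangle $y_+y_-Y_3$ is inscribed in a great circle of the circumsphere of $\bY_3$, whose radius is at most one. The altitude of this triangle from $Y_3$ is therefore
\[ \dist(Y_3,\aff\bY_2)=\frac{|Y_3-y_+||Y_3-y_-|}{2R(\bY_3)}\ge\tfrac12R(\bY_2)\dist(Y_3,\Gamma). \]
Multiplying by $V(\bY_2)$ and using \eqref{geom} proves \eqref{tetra}.

Let $k=-\E\log\dist(Y_3,\Gamma)$. Then $0\le k\lesssim L$, since $\dist(Y_3,\aff\bY_2)\le\dist(Y_3,\Gamma)\le1$. As $d\ge5$, we may use \eqref{trivial} with $j=3$. Together with \eqref{star}, \eqref{tetra} and \eqref{ends}, it gives
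\begin{equation}\label{C1}
4\gamma-v\preceq3\ell_1+k-I_1-I_2-I_3\preceq\ell_1+k-I_3 .
\end{equation}

Let $B$ be the ball of radius $\rho_1$ about $Y_0$, which contains $Y_3$. For $s\le\rho_1$, the points of $B$ within distance $s$ of $\Gamma$ form a set of measure $\lesssim\rho_1s^{d-1}$. So the function $\psi=\chi_B\dist(\cdot,\Gamma)^{\eta-(d-1)}$ has integral $\lesssim_\eta\rho_1$. From \eqref{gibbs} we obtain $h(Y_3|\bY_2)\preceq-\ell_1-(d-1)k$, that is,
\[ I_3\succeq\ell_1+(d-1)k-u . \]
We average this with $I_3\succeq\ell_1$, using the weights $\frac1{d-1}$ and $\frac{d-2}{d-1}$. The result is $I_3\succeq\ell_1+k-\frac u{d-1}$. Now \eqref{C1} becomes $4\gamma\preceq\frac u{d-1}+v$, which is \eqref{goal}.

\subsection*{The point $\mathbf C$ for $d=4$ and the point $\mathbf E$ for $d=3$}
In these dimensions we improve \eqref{trivial} for $j=d-2$, in which case $S(\bY_j)$ is a circle. Set
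\[ \kappa_1=\E\log\frac{R'(\bY_2)}{R(\bY_2)},\qquad\kappa_2=\E\log\frac{R'(\bZ_2)}{R(\bZ_2)}, \]
and write $V,R,R'$ for the values at $\bY_{d-2}$. We claim that
\begin{equation}\label{circle}
h(Z_0|\bY_{d-2})\preceq\E\log\frac1{V\sqrt{RR'}}-\ell_2+\frac{\kappa_2}2 .
\end{equation}

Let $\Pi=\aff(Y_0,Z_1,Z_2)$. Since $Z_1,Z_2\in S(Y_0)$ and $|Z_1-Z_2|\le1$, we have $V(Y_0,Z_1,Z_2)\sim|Z_1-Z_2|$. By \eqref{geom},
\begin{equation}\label{near}
\dist(Z_0,\Pi)=\frac{R'(\bZ_2)V(\bZ_2)}{V(Y_0,Z_1,Z_2)}\lesssim\rho_2^2\,\frac{R'(\bZ_2)}{R(\bZ_2)} .
\end{equation}
The circle $S(\bY_{d-2})$ can be written as
\[ z(\theta)=Y_0+Re_0+R'(\cos\theta\,e_1+\sin\theta\,e_2) \]
with some orthonormal vectors $e_0,e_1,e_2$. Their span contains a unit vector orthogonal to the $2$-plane $\Pi$. As $Y_0\in\Pi$, there are $\theta_0$ and $c_0^2+c_1^2=1$ such that
\[ \dist(z(\theta),\Pi)\ge|c_0R+c_1R'\cos(\theta-\theta_0)| . \]
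Note that $|c_0|R+|c_1|R'\ge RR'$. Since the critical points of the cosine are nondegenerate, the set of $\theta$ with $\dist(z(\theta),\Pi)\le sRR'$ has measure $\lesssim s^{1/2}$. Hence
\[ \psi(z)=\big(RR'/\dist(z,\Pi)\big)^{\frac12-\eta}\quad\text{satisfies}\quad\int\psi\,d\nu_{\bY_{d-2}}\lesssim_\eta V^{-1}. \]
Given $\bY_{d-2}$, the pair $(Z_1,Z_2)$ is independent of $Z_0$. So \eqref{circle} follows from \eqref{gibbs}, \eqref{near} and \eqref{logs}.

Let $d=4$. By \eqref{area}, the expectation in \eqref{circle} is $\preceq3\ell_1-\kappa_1/2$. Thus \eqref{star} with $j=2$ gives
\[ 3\gamma-v\preceq\ell_1-3\ell_2+\tfrac12(\kappa_2-\kappa_1). \]
Adding the mirror image, we obtain $6\gamma-u-v\preceq-2\ell$. On the other hand, \eqref{D1} gives $3\gamma-v\preceq3\ell_1-2\ell\le\ell$. Adding twice this inequality yields $12\gamma\preceq u+3v$, which is \eqref{goal} for $\mathbf C$.

Let $d=3$. Now $V=2R=|Y_0-Y_1|$ and $R'\sim1$. So \eqref{circle}, \eqref{ends} and \eqref{star} with $j=1$ give
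\[ 2\gamma-v\preceq\tfrac12\ell_1-2\ell_2+\tfrac12\kappa_2 . \]
By \eqref{mass}, the mass of $\nu_{\bZ_2}$ is $c/(R'(\bZ_2)V(\bZ_2))$. Hence \eqref{gibbs} with $\psi=1$ and the mirror images of \eqref{area} and \eqref{star} give
\[ 3\gamma-u\preceq3\ell_2-\kappa_2-2\ell . \]
Twice the first inequality plus the second is $7\gamma-u-2v\preceq-\ell_1-3\ell_2\le0$. This is \eqref{goal} for $\mathbf E$.

\subsection*{The case $d=2$}
Here we combine Lemma \ref{lem:edge} with a comparison of consecutive scales, as in the high-low method of Guth, Solomon and Wang \cite{GSW}. Fix an integer $n\ge1$ and a large absolute constant $C_0$. Let $\lambda$ be the least power of two with $\lambda\ge C_0\tau^{-2/n}$, and put $\delta_i=\lambda^{-i}$ for $0\le i\le n$. Then $\delta_n\le\tau^2/C_0$. By a $\delta_i$-square we mean a dyadic square of side $\delta_i$.

We first make the sets uniform by the usual pigeonholing. Delete from $F$ the $\delta_n$-squares $D$ with $|F\cap D|\le\delta_n^3$, and do the same for $G$. By \eqref{pi0} this costs $\pi_0$-measure $O(\delta_n/\tau)\le\frac12$. Then, for $i=n,n-1,\dots,0$ in this order, sort the $\delta_i$-squares meeting the current subset of $F$ by the dyadic size of the measure of the intersection. Keep only the class which carries the most of the remaining $\pi_0$-measure, and do the same for $G$. There are $O(n\log\lambda)$ classes at each step, and later steps remove only whole squares of the earlier sizes.

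We obtain $F'\subset F$ and $G'\subset G$ with
\[ \vartheta:=\pi_0(F'\times G')\gtrsim_n(\log\lambda)^{-2n-2}. \]
Let $f=\chi_{F'}/|F'|$ and $g=\chi_{G'}/|G'|$. Let $N_i$ and $N_i'$ be the numbers of $\delta_i$-squares meeting $F'$ and $G'$. On each of these squares $f$ has integral $\sim1/N_i$, respectively $g$ has integral $\sim1/N_i'$.

Let $\phi_i$ be the Gaussian with $\wh{\phi_i}(\xi)=e^{-\delta_i^2|\xi|^2}$, and set
\[ \Lambda_i=\iint f(y)g(z)\,\sigma*\phi_i(y-z)\,dy\,dz,\qquad\Lambda=\int f(y)g(z)\,d\omega . \]
By the second bound in \eqref{pi0}, the set $\Sigma\cap(F'\times G')$ meets $\gtrsim\vartheta\delta_i^{-2}$ products of two $\delta_i$-squares. On each such product $\sigma*\phi_i(y-z)\gtrsim\delta_i^{-1}$. Therefore
\begin{equation}\label{low}
\Lambda_i\gtrsim\vartheta\,\delta_i^{-3}(N_iN_i')^{-1}.
\end{equation}

In the other direction, $|\wh\sigma(\xi)|\lesssim|\xi|^{-1/2}$ implies
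\[ |\wh\sigma|\,|\wh{\phi_i}-\wh{\phi_{i-1}}|\lesssim|\xi|^{-1/2}\min\{1,\delta_{i-1}^2|\xi|^2\}\,\wh{\phi_i}\le\delta_{i-1}^{1/2}\,\wh{\phi_i}. \]
We also have $\int|\wh f|^2\wh{\phi_i}\le\|f*\phi_i\|_\infty\lesssim\delta_i^{-2}/N_i$, and likewise for $g$. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{low},
\[ |\Lambda_i-\Lambda_{i-1}|\lesssim\delta_{i-1}^{1/2}\,\delta_i^{-2}(N_iN_i')^{-1/2}\lesssim(\lambda\Lambda_i/\vartheta)^{1/2}. \]
Since $\Lambda_0\lesssim1$, the number $\Lambda_*=\max_i\Lambda_i$ satisfies $\Lambda_*\lesssim1+n(\lambda\Lambda_*/\vartheta)^{1/2}$. Hence $\Lambda_n\lesssim n^2\lambda/\vartheta$.

The first bound in \eqref{pi0} gives $|F'|,|G'|\ge\vartheta\tau/2$. Using the decay of $\wh\sigma$ once more, we get
\[ |\Lambda-\Lambda_n|\lesssim\delta_n^{1/2}\|f\|_2\|g\|_2\lesssim\vartheta^{-1}. \]
Thus $\Lambda\lesssim n^2\lambda/\vartheta$. Finally, \eqref{pi0} also gives $\vartheta\le2\tau^{-1}|F'||G'|\Lambda$, so that
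\[ \tau\lesssim n^2\lambda\vartheta^{-2}|F||G|\lesssim_n\lambda^2|F||G|\lesssim\tau^{-4/n}|F||G| . \]
Since $n$ is arbitrary, \eqref{local} holds with $(\alpha,\beta)=(1,1)$. \qed

\begin{thebibliography}{GIKL}

\bibitem[BF]{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, arXiv:2305.12269.

\bibitem[BFO]{BFO} T. Borges, B. Foster and Y. Ou, \emph{Sobolev smoothing estimates for bilinear maximal operators with fractal dilation sets}, J. Funct. Anal. \textbf{288} (2025).

\bibitem[Ca]{Ca} C. P. Calder\'on, \emph{Lacunary spherical means}, Illinois J. Math. \textbf{23} (1979), 476--484.

\bibitem[CDY]{CDY} M. Cao, B. Du and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem[CLL]{CLL} E. Carlen, E. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004), 487--520.

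\bibitem[CLS]{CLS} C. Cho, J. B. Lee and K. Shuin, \emph{$L^p$ improving properties and maximal estimates for certain multilinear averaging operators}, Rev. Mat. Iberoam. \textbf{40} (2024).

\bibitem[Ch]{Ch} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.

\bibitem[CLM]{CLM} B. Cook, N. Lyall and \'A. Magyar, \emph{Multilinear maximal operators associated to simplices}, J. Lond. Math. Soc. \textbf{104} (2021); arXiv:2006.15723.

\bibitem[Gr]{Gr} L. Grafakos, \emph{Modern Fourier Analysis}, third edition, Springer, 2014.

\bibitem[GK]{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.

\bibitem[GI]{GI} A. Greenleaf and A. Iosevich, \emph{On triangles determined by subsets of the Euclidean plane, the associated bilinear operators and applications to discrete geometry}, Anal. PDE \textbf{5} (2012), 397--409.

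\bibitem[GIKL]{GIKL} A. Greenleaf, A. Iosevich, B. Krause and A. Liu, \emph{Bilinear generalized Radon transforms in the plane}, arXiv:1704.00861.

\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem[IPP]{IPP} A. Iosevich, E. A. Palsson and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem[IPS]{IPS} A. Iosevich, E. A. Palsson and S. R. Sovine, \emph{Simplex averaging operators: quasi-Banach and $L^p$-improving bounds in lower dimensions}, J. Geom. Anal. \textbf{32} (2022); arXiv:2109.09017.

\bibitem[JL]{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner-Riesz operators}, J. Funct. Anal. \textbf{279} (2020), 108629.

\bibitem[NSW]{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

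\bibitem[PS]{PS} E. A. Palsson and S. R. Sovine, \emph{The triangle averaging operator}, J. Funct. Anal. \textbf{279} (2020), 108671; arXiv:1910.01282.

\bibitem[St]{St} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. \textbf{74} (1961), 140--170.

\bibitem[Sw]{Sw} K. J. Swanepoel, \emph{Unit distances and diameters in Euclidean spaces}, arXiv:0707.0213.

\bibitem[Sz]{Sz} B. Szegedy, \emph{An information theoretic approach to Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem[TW]{TW} T. Tao and J. Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003), 605--638.

\bibitem[Wo]{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\end{thebibliography}

\end{document}
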